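\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{fact}{Fact}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A sharp threshold for optimal coherence transfer\\
from an odd number of spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest amplitude with which a unitary evolution can transfer
coherence from $n$ spins $1/2$ to a single spin. Li and Woerdeman conjectured a
formula for this amplitude. We prove that for odd $n$ their formula is exact if
and only if $n\le 111$, and that in this range the optimal point of the unitary
orbit is unique. The proof uses an identity which shows that, at the conjectured
optimum, the second variation along the symplectic directions of the orbit
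decides global optimality. We also show that the formula fails for every even
$n\ge 78$ and that its error for large $n$ is of exact order $2^n n^{-1/4}$. The
method applies to arbitrary collections of spins with half-integer total spin.
\end{abstract}

\section{Introduction}

A basic step of a nuclear magnetic resonance experiment moves coherence from one
group of spins to another. When relaxation is negligible the step is unitary, and
the signal which can be obtained is limited by the geometry of a unitary orbit.
For Hermitian initial and target operators the limit is known: one orders both
spectra in the same way \cite{sorensen89}. Coherences, however, are described by
lowering operators, which are nilpotent, and their spectra give no information.

The problem of finding the limit in this case was raised by Glaser \textit{et
al.} \cite{glaser98}. Its standard instance is the $I_nS$ system, in which
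coherence is transferred between $n$ equivalent spins $I$ and one spin $S$. A
methyl group corresponds to $n=3$. Helmke, H\"uper, Moore and
Schulte-Herbr\"uggen \cite{helmke02} computed the optimal amplitude $r_n$ by
gradient flows for $n\le 6$ and conjectured its exact values. Li and Woerdeman
\cite{li05} constructed, for every $n$, a transfer with an explicit amplitude
$\ell_n$ which reproduces these values, and conjectured that $r_n=\ell_n$. This
is known for $n=1,2$. Upper bounds obtained from semidefinite relaxations were
studied in \cite{tibken06} (see also the review \cite{schulte08}), but we have
found no published proof or disproof for any $n\ge 3$. We consider two questions.
\begin{enumerate}
\item For which $n$ is the transfer of Li and Woerdeman optimal?
\item When it is not optimal, by how much can it be improved?
\end{enumerate}
For odd $n$ we answer the first question completely: $r_n=\ell_n$ exactly when
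$n\le 111$. For even $n$ we show that $r_n>\ell_n$ when $n\ge 78$, and we leave
the even values $4\le n\le 76$ undecided. The second question is answered up to
constant factors for all large $n$.

The next two sections fix the notation and recall the construction of $\ell_n$.
In Section~\ref{sec:orbit} we reduce global optimality to positivity of one
quadratic form, and in Section~\ref{sec:strings} we split this form into
tridiagonal ones. The three sections which follow contain the results. Two
elementary estimates are proved in the Appendix.

\section{Coherence transfer and unitary orbits}

Let
\begin{equation}
s=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{equation}
be the lowering operator of a spin $1/2$. On
$(\mathbb{C}^2)^{\otimes n}\otimes\mathbb{C}^2$ we put
\begin{equation}
A_n=\sum_{i=1}^n s^{(i)}\otimes I,\qquad C_n=I\otimes s,
\end{equation}
where $s^{(i)}$ acts on the $i$-th spin. The optimal amplitude is the
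$C_n$-numerical radius of $A_n$,
\begin{equation}
r_n=\max_{U\ \mathrm{unitary}}\big|\tr(C_n^\dagger UA_nU^\dagger)\big|.
\end{equation}

More generally, for a Hilbert space $\mathcal{H}$ of even dimension let
$\mathcal{O}$ be the set of operators on $\mathcal{H}$ which are unitarily
equivalent to $s\otimes I$. Every $C\in\mathcal{O}$ satisfies
\begin{equation}\label{car}
C^2=0,\qquad CC^\dagger+C^\dagger C=I.
\end{equation}
For an operator $A$ on $\mathcal{H}$ we define
\begin{equation}
r(A)=\max_{C\in\mathcal{O}}\re\tr(A^\dagger C).
\end{equation}
The orbit $\mathcal{O}$ is invariant under multiplication by phases, hence
$r_n=r(A_n)$. The function $r$ is a seminorm invariant under unitary conjugation,
it is bounded by the trace norm, and for operators on even-dimensional spaces
\begin{equation}\label{super}
r(A\oplus A')\ge r(A)+r(A').
\end{equation}

\section{Spin representations and the conjectured optimum}

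In the irreducible representation of $SU(2)$ of dimension $N$ the lowering
operator acts on an orthonormal basis of weight vectors $e_0,\ldots,e_{N-1}$ by
\begin{equation}
e_{k-1}\mapsto w_ke_k,\qquad w_k=\sqrt{k(N-k)},
\end{equation}
where $w_N=0$. We call this operator a \textit{chain of length} $N$. For odd $n$
the operator $A_n$ is a direct sum of chains of lengths $N=2,4,\ldots,n+1$, and
the length $N$ occurs
\begin{equation}\label{mult}
2\binom{n}{(n+1-N)/2}-2\binom{n}{(n-1-N)/2}>0
\end{equation}
times.

Let $A$ be any direct sum of chains of even lengths. We group the weight vectors
of each chain into pairs $\{e_{k-1},e_k\}$ with $k$ odd. This identifies
$\mathcal{H}$ with $\mathbb{C}^2\otimes\mathcal{E}$, where $\mathcal{E}$ has one
basis vector $f_k$ for each pair of each chain, and
\begin{equation}\label{block}
A=s\otimes D+s^\dagger\otimes W,
\end{equation}
with $Df_k=w_kf_k$ and $Wf_k=w_{k+1}f_{k+2}$. The point $C_0=s\otimes I$ of
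$\mathcal{O}$ gives the amplitude
\begin{equation}
\ell(A)=\tr D=\sum_{\mathrm{chains}}\ \sum_{k\ \mathrm{odd}}\sqrt{k(N-k)}.
\end{equation}
In our notation the bound of \cite{li05} is $\ell_n=\ell(A_n)$ for odd $n$ and
$\ell_n=2\ell_{n-1}$ for even $n$. The latter is attainable since, after
reordering the tensor factors,
\begin{equation}\label{step}
A_n=A_{n-1}\otimes I+I\otimes s,
\end{equation}
and the points $C\otimes I$ show that $r_n\ge 2r_{n-1}$.

\begin{ex}
We have $\ell_1=2$, $\ell_3=4(1+\sqrt3)$ and $\ell_5=16(1+\sqrt3)+4\sqrt5$. These
are the values found in \cite{helmke02}.
\end{ex}

\section{Local and global maxima on the orbit}\label{sec:orbit}

The unitary group acts by conjugation on the space of operators, preserving the
symplectic form $\operatorname{Im}\tr(X^\dagger Y)$. Up to a constant factor the
momentum map of this action is $C\mapsto[C^\dagger,C]$ (for the general theory
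see \cite{guillemin84}). Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be
the Pauli matrices. For operators $Z$ and $B=-B^\dagger$ on $\mathcal{E}$
consider the curve $C(t)=e^{tK}C_0e^{-tK}$ in $\mathcal{O}$, where
\begin{equation}\label{curve}
K=s^\dagger\otimes Z-s\otimes Z^\dagger-\tfrac12\sigma_3\otimes B,\qquad
\dot C(0)=\sigma_3\otimes Z+s\otimes B.
\end{equation}
The vectors $s\otimes B$ are tangent to the fibre of the momentum map and form
the null space of the symplectic form on the orbit. The vectors
$\sigma_3\otimes Z$ form a complex, hence symplectic, complement. We shall see
that this complement controls the whole orbit.

Let $A$ be of the form (\ref{block}), now with any Hermitian $D$ and any $W$. We
define real quadratic forms on operators on $\mathcal{E}$ and on $\mathcal{H}$,
\begin{align}
q(Z)&=\tr D(ZZ^\dagger+Z^\dagger Z)+2\re\tr W^\dagger Z^2,\label{q}\\
Q(X)&=\tr(I\otimes D)(XX^\dagger+X^\dagger X)+2\re\tr(I\otimes W^\dagger)X^2.
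\end{align}
By (\ref{car}), $Q$ takes the constant value $2\tr D$ on $\mathcal{O}$. The
operators $I\otimes D$ and $I\otimes W^\dagger$ commute with $C_0$ and
$C_0^\dagger$, and
$A^\dagger=(I\otimes D)C_0^\dagger+(I\otimes W^\dagger)C_0$. Expanding
$Q(C-C_0)$ we therefore get
\begin{equation}\label{identity}
\re\tr(A^\dagger C)=\tr D-\tfrac14Q(C-C_0),\qquad C\in\mathcal{O}.
\end{equation}
On the other hand $\tr\sigma_i\sigma_j=2\delta_{ij}$ gives
\begin{equation}\label{four}
Q\Big(\sum_{j=0}^3\sigma_j\otimes Z_j\Big)=2\sum_{j=0}^3q(Z_j).
\end{equation}
Thus $Q$ consists of four copies of its restriction to the symplectic directions.
If $q\ge0$, then (\ref{identity}) shows that $C_0$ is a global maximum. If
$q(Z)<0$ for some $Z$, then it is not even a local one, because along the curve
(\ref{curve}) with $B=0$
\begin{equation}\label{second}
\re\tr(A^\dagger C(t))=\tr D-\tfrac12t^2q(Z)+O(t^3).
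\end{equation}
We have proved the following criterion.

\begin{theo}\label{theo:criterion}
Let $A=s\otimes D+s^\dagger\otimes W$ with $D$ Hermitian. Then $r(A)=\tr D$ if
and only if the form (\ref{q}) is positive semidefinite. If it is positive
definite, the maximum is attained only at $C_0$.
\end{theo}

\section{Strings and links}\label{sec:strings}

We return to a direct sum of chains of even lengths. The rows and columns of $Z$
are labelled by pairs $(\alpha,i)$, where $\alpha$ is a chain and $i$ is odd, and
\begin{equation}
q(Z)=\sum(w^\alpha_i+w^\beta_j)\,|Z_{(\beta,j),(\alpha,i)}|^2
+2\re\sum w^\alpha_{i+1}Z_{(\alpha,i+2),(\beta,j)}Z_{(\beta,j),(\alpha,i)}.
\end{equation}
Call $Z_{(\alpha,i+2),(\beta,j)}$, when it exists, the successor of
$Z_{(\beta,j),(\alpha,i)}$. The entries of $Z$ split into maximal sequences of
successors $z_0,\ldots,z_{L-1}$, which we call \textit{strings}. The form $q$
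does not couple different strings.

To the step from $Z_{(\beta,j),(\alpha,i)}$ to its successor we assign the
\textit{link} $(k,l)=(i+1,N_\alpha-i-1)$, where $N_\alpha$ is the length of
$\alpha$. Both $k$ and $l$ are positive and even. We write
\begin{equation}\label{uv}
u=w^\alpha_{k-1}=\sqrt{(k-1)(l+1)},\qquad v=w^\alpha_{k+1}=\sqrt{(k+1)(l-1)}.
\end{equation}
The row of $z_0$ is the first pair of some chain, whose length we denote by $N$.
The column of $z_{L-1}$ is the last pair of some chain, whose length we denote by
$N'$. If $(k_t,l_t)$ is the link from $z_{t-1}$ to $z_t$, the string contributes
to $q$ the form
\begin{multline}\label{string}
\sqrt{N-1}\,|z_0|^2+\sqrt{N'-1}\,|z_{L-1}|^2\\
+\sum_{t=1}^{L-1}\Big(u_t|z_{t-1}|^2+2\sqrt{k_tl_t}\,\re(z_{t-1}z_t)
+v_t|z_t|^2\Big).
\end{multline}
The links come alternately from two chains, which may coincide. Following the
indices we find:
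\begin{itemize}
\item $(k_{t+2},l_{t+2})=(k_t+2,l_t-2)$, and for even $t$ the link is $(t,N-t)$;
\item $k_t\ge t$ and $l_t\ge L-t$;
\item $N\ge L$, and $N=L$ if $L$ is even.
\end{itemize}
The same statements hold for the string read backwards, if we exchange $N$ with
$N'$ and replace each link $(k,l)$ by $(l,k)$.

We test positivity of (\ref{string}) by splitting it into forms in two variables,
as in the theory of chain sequences of Wall and Wetzel \cite{wall44}.

\begin{defi}
A link $(k,l)$ carries $a$ to $b$ if $a>b$ and
\begin{equation}\label{carry}
(u+a)(v-b)>kl.
\end{equation}
\end{defi}
The two factors in (\ref{carry}) have a positive sum, so both are positive. Hence
the property survives increasing $a$ or decreasing $b$. Moreover, $(k,l)$ carries
$a$ to $b$ if and only if $(l,k)$ carries $-b$ to $-a$.

\begin{fact}\label{fact:telescope}
Suppose that $a_0\le\sqrt{N-1}$, that $a_{L-1}\ge-\sqrt{N'-1}$, and that the
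$t$-th link carries $a_{t-1}$ to $a_t$ for $t=1,\ldots,L-1$. Then the form
(\ref{string}) is positive definite.
\end{fact}
\textit{Proof.} The case $L=1$ is clear. Otherwise add
$a_{t-1}|z_{t-1}|^2-a_t|z_t|^2$ to the $t$-th term of the sum. By (\ref{carry})
this term becomes positive definite in its two variables. The added terms sum to
$a_0|z_0|^2-a_{L-1}|z_{L-1}|^2$, which does not exceed the first line of
(\ref{string}). \hfill$\square$
\bigskip

The next two facts are proved in the Appendix. The first one allows us to check a
whole family of links by checking two or three of them.

\begin{fact}\label{fact:corners}
Let $a>b$, and assume that $ab\le0$ or $0<a\le3b$.
\begin{enumerate}
\item For fixed $k>1$, the real numbers $l>1$ for which (\ref{carry}) holds form
an interval. The same is true with $k$ and $l$ exchanged.
\item If the three links $(k_0,l_0)$, $(k_0,112-k_0)$ and $(112-l_0,l_0)$ carry
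$a$ to $b$, then so does every link with $k\ge k_0$, $l\ge l_0$ and $k+l\le112$.
\end{enumerate}
\end{fact}

The second one deals with all links which are far from the ends of a string. For
$0<x<M$ put
\begin{equation}
F_M(x)=c\left(\frac1{\sqrt x}-\frac1{\sqrt{M-x}}\right),\qquad
c=\max\{7,\sqrt M\}.
\end{equation}

\begin{fact}\label{fact:bulk}
Let $L\le111$ and $5\le t\le L-5$. Every link with $k\ge t$, $l\ge L-t$ and
$k+l\le112$ carries $F_{L+1}(t)$ to $F_{L+1}(t+1)$.
\end{fact}

\section{Odd number of spins}

\subsection{Three spins}

For $n=3$ the chains have lengths $2$ and $4$, and the only link is $(2,2)$. Apart
from the strings with one entry, the forms (\ref{string}) have the matrices
\begin{equation}
\begin{pmatrix}1+\sqrt3&2\\2&1+\sqrt3\end{pmatrix},\qquad
\begin{pmatrix}2\sqrt3&2&0\\2&2\sqrt3&2\\0&2&2\sqrt3\end{pmatrix}.
\end{equation}
Both are positive definite, so $r_3=4(1+\sqrt3)$ by
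Theorem~\ref{theo:criterion}.

\subsection{The critical string}\label{subsec:critical}

A chain of length $2$ and a link $(k,l)$ of another chain produce a string with
$L=2$ and $N=N'=2$. Its matrix has the determinant $(u+1)(v+1)-kl$. For the links
$(2,110)$ and $(2,112)$ we have, respectively,
\begin{align}
(\sqrt{111}+1)(\sqrt{327}+1)&=220.13\ldots>220,\label{good}\\
(\sqrt{113}+1)(\sqrt{333}+1)&=223.86\ldots<224.\label{bad}
\end{align}
Thus $q$ is indefinite as soon as chains of lengths $2$ and $114$ are both
present. We now show that no string fails earlier.

\subsection{All chains of length at most 112}

Assume that all chains have even lengths not exceeding $112$. Then $k+l\le112$
for all links, and $L\le111$. For each string with $L\ge2$ we give the numbers
required in Fact~\ref{fact:telescope}. We construct them from both ends. The
numbers obtained for the reversed string enter with the opposite sign.

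\textit{Strings with $L=2$.} The links $(2,2)$, $(2,110)$ and $(110,2)$ carry $1$
to $-1$, the last two by (\ref{good}). By Fact~\ref{fact:corners} so does every
link.

\textit{Strings with $L=3$.} Here $N,N'\ge4$. Read from the nearer end, the two
links are $(N'-2,2)$ and $(N-2,2)$. By Fact~\ref{fact:corners} a link $(k,2)$
carries $1.73$ to $0$ for $2\le k\le38$, and to $-0.6$ for $2\le k\le110$. The
first statement settles the case $N,N'\le40$. Otherwise we may assume $N\ge42$
and take $a_0=6.4$. It then suffices to show that $(k,2)$ carries $6.4$ to $0.6$.
For this link $v=\sqrt{k+1}$ and $u\le\sqrt3\,v$. Also
$2k-uv=2k-\sqrt{3(k^2-1)}\le v^2/3$ for $k\ge2$. Therefore
\begin{equation}
(u+6.4)(v-0.6)-2k\ge5.36\,v-3.84-v^2/3>0
\end{equation}
for $\sqrt3\le v\le\sqrt{111}$.

\textit{Strings with $L=4$.} Here $N=N'=4$ and the middle link is $(2,2)$. Read
from the nearer end, both outer links have $l\ge4$, so by
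Fact~\ref{fact:corners} both carry $\sqrt3$ to $0$. At least one of them equals
$(2,4)$ or has $k\ge4$. Such a link carries $\sqrt3$ to $0.7$, directly in the
first case and by Fact~\ref{fact:corners} in the second. Finally, $(2,2)$ carries
$0$ to $-0.7$.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccccc|c}
$L$&$N$&$a_0$&$a_1$&$a_2$&$a_3$&$a_4$&$F_{L+1}(5)\le$\\ \hline
5&6--24&2.23&0.84&0&&&\\
5&26--112&5&1.89&0&&&\\
6&6&2.23&0.84&0.39&&&\\
7&8--24&2.64&1.38&0.81&0&&\\
7&26--112&5&2.30&0.81&0&&\\
8&8&2.64&1.38&0.89&0.36&&\\ \hline
9--10&10--36&3&1.82&1.15&0.62&0.33&0.28\\
11--12&12--36&3.31&2.17&1.54&1.09&0.82&0.66\\
13--14&14--36&3.60&2.41&1.75&1.34&1.06&0.92\\
15--16&16--36&3.87&2.62&1.93&1.54&1.25&1.11\\
17--20&18--36&4.12&2.82&2.09&1.69&1.39&1.39\\
21--26&22--36&4.58&3.18&2.39&1.97&1.65&1.64\\
27--36&28--36&5.19&3.65&2.78&2.33&1.98&1.90\\ \hline
9--10&38--112&6.08&2.82&1.61&0.98&0.46&0.28\\
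11--14&38--112&6.08&3.06&1.90&1.38&0.93&0.92\\
15--20&38--112&6.08&3.43&2.33&1.81&1.41&1.39\\
21--32&38--112&6.08&3.79&2.72&2.20&1.83&1.81\\
33--54&38--112&6.08&4.23&3.18&2.68&2.32&2.27\\
55--82&56--112&7.41&5.32&4.12&3.53&3.08&3.05\\
83--111&84--112&9.11&6.58&5.13&4.42&3.88&3.71
\end{tabular}
\caption{Numbers carried by the first links of a string with $L\ge5$.}
\label{table}
\end{table}

\textit{Strings with $L\ge5$.} The first numbers $a_t$ are listed in
Table~\ref{table}, whose rows cover all possible pairs $(L,N)$. In each row
$a_0\le\sqrt{N-1}$, and consecutive entries satisfy the hypothesis of
Fact~\ref{fact:corners}. To verify that the $t$-th link carries $a_{t-1}$ to
$a_t$ it is thus enough to evaluate
\begin{equation}\label{check}
a_t<v-\frac{kl}{u+a_{t-1}}
\end{equation}
at the following links.
\begin{itemize}
\item For even $t$, at $(t,N-t)$ for the two extreme values of $N$ in the row.
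\item For odd $t$, at the three links of Fact~\ref{fact:corners}, with $k_0=t+1$
and with $l_0$ the least even number not smaller than $L-t$ for the least $L$ in
the row.
\end{itemize}
For example, in the row $11\le L\le12$, $12\le N\le36$ the right hand side of
(\ref{check}), rounded to four decimals, equals
\begin{center}
\begin{tabular}{llll}
$t=1$:&$2.1780$ at $(2,10)$,&$2.1937$ at $(2,110)$,&$2.6095$ at $(102,10)$,\\
$t=2$:&$1.5509$ at $(2,10)$,&$1.5404$ at $(2,34)$,&\\
$t=3$:&$1.1656$ at $(4,8)$,&$1.1152$ at $(4,108)$,&$1.1001$ at $(104,8)$,\\
$t=4$:&$0.8255$ at $(4,8)$,&$0.8556$ at $(4,32)$.&
\end{tabular}
\end{center}
All other rows are verified by the same substitutions.

We apply the table at both ends of the string. For $L=5$ and $L=7$ the two
sequences meet at the value $0$. For $L=6$ there remains the middle link, which
has $k,l\ge4$ and carries $0.39$ to $-0.39$ by Fact~\ref{fact:corners}. For $L=8$
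the middle link is $(4,4)$, and it carries $0.36$ to $-0.36$. For $L\ge9$ we lower
$a_4$ to $F_{L+1}(5)$, which the last column allows. Fact~\ref{fact:bulk} then
leads from $F_{L+1}(5)$ to $F_{L+1}(L-4)=-F_{L+1}(5)$, and this joins the two
sequences.

So $q$ is positive definite, and Theorem~\ref{theo:criterion} gives

\begin{theo}\label{theo:general}
Let $A$ be the lowering operator of a finite-dimensional unitary representation
of $SU(2)$ containing only half-integer spins not greater than $111/2$, with
arbitrary multiplicities. Then $r(A)=\ell(A)$, and the maximum is attained only
at $C_0$.
\end{theo}

For odd $n\le111$ this applies to $A_n$. For odd $n\ge113$ the operator $A_n$
contains chains of lengths $2$ and $114$, so (\ref{bad}) applies. This is our
main result.

\begin{theo}\label{theo:main}
For odd $n$ the equality $r_n=\ell_n$ holds if and only if $n\le111$.
\end{theo}

\section{Even number of spins}

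Let $n$ be even, and let $\mathcal{E}$, $D$, $W$ and $q$ refer to $A_{n-1}$. By
(\ref{step}), on $\mathbb{C}^2\otimes(\mathcal{E}\otimes\mathbb{C}^2)$ we have
\begin{equation}
A_n=s\otimes(D\otimes I)+s^\dagger\otimes(W\otimes I)+I\otimes E,\qquad
E=I\otimes s.
\end{equation}
The last term couples the symplectic directions to the null directions. Indeed,
consider the curve (\ref{curve}), with $Z$ and $B$ acting on
$\mathcal{E}\otimes\mathbb{C}^2$. The partial trace of $C(t)$ over the first
factor is $t^2[Z,B]+O(t^3)$. Applying (\ref{identity}) to the first two terms of
$A_n$ we obtain
\begin{equation}\label{evenexp}
\re\tr(A_n^\dagger C(t))=\ell_n+t^2\Big(\re\tr E^\dagger[Z,B]
-\tfrac14Q(\dot C(0))\Big)+O(t^3).
\end{equation}
Take $Z=z\otimes\sigma_3$ and $B=b\otimes s-b^\dagger\otimes s^\dagger$, where $z$
and $b$ act on $\mathcal{E}$, and put $d_{ij}=D_{ii}+D_{jj}$. The coefficient of
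$t^2$ in (\ref{evenexp}) is then
\begin{equation}
-2\re\tr(zb)-q(z)-\tfrac12\sum_{i,j}d_{ij}|b_{ij}|^2.
\end{equation}
For $b_{ji}=-2\bar z_{ij}/d_{ij}$ it becomes $2\sum|z_{ij}|^2/d_{ij}-q(z)$.

If $n\ge78$, then $A_{n-1}$ contains chains of lengths $2$ and $78$. Let $z$ be
supported on the string of Section~\ref{subsec:critical} with the link $(2,76)$.
Its two entries have $d_{ij}=1+\sqrt{77}$ and $d_{ij}=16$, and
\begin{equation}
\left(1+\sqrt{77}-\frac2{1+\sqrt{77}}\right)\left(16-\frac2{16}\right)
=151.92\ldots<152.
\end{equation}
Hence the coefficient of $t^2$ is positive for some $z$, which proves

\begin{theo}
For every even $n\ge78$ we have $r_n>\ell_n$.
\end{theo}

\section{Large number of spins}

We first bound $r(A)-\ell(A)$ from above for any direct sum $A$ of chains of even
lengths. Let $A'$ be obtained from $A$ by replacing the weight $\sqrt{kl}$ of each
link by $\sqrt{uv}$. For $A'$ each term of the sum in (\ref{string}) is positive
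semidefinite, so $r(A')=\ell(A)$ by Theorem~\ref{theo:criterion}. Since
$(kl)^2-(uv)^2=k^2+l^2-1$, in a chain of length $N$ we have
\begin{equation}
0\le\sqrt{kl}-\sqrt{uv}\le\frac{k^2+l^2}{(kl)^{3/2}}
\le\sqrt N\,\big(k^{-3/2}+l^{-3/2}\big).
\end{equation}
The sum of $k^{-3/2}$ over positive even $k$ is less than $1$. Bounding $r(A-A')$
by the trace norm we get
\begin{equation}\label{upper}
r(A)\le\ell(A)+2\sum_{\mathrm{chains}}\sqrt N.
\end{equation}
For odd $n$ the operator $A_n$ has $2\binom{n}{(n-1)/2}\le2^{n+1}/\sqrt n$ chains,
of total length $2^{n+1}$. The Cauchy--Schwarz inequality gives
$r_n-\ell_n\le2^{n+2}n^{-1/4}$. For even $n$, omitting one spin at a time, we
write $(n-1)A_n$ as a sum of $n$ operators unitarily equivalent to
$A_{n-1}\oplus A_{n-1}$. Hence
\begin{equation}
r_n\le\frac n{n-1}\Big(\ell_n+2^{n+2}(n-1)^{-1/4}\Big)
=\ell_n+O(2^nn^{-1/4}),
\end{equation}
where we used $\ell_n\le\|A_n\|_2\|C_n\|_2=2^n\sqrt n$.

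For the lower bound consider two chains of even lengths $N_1$ and
$N_2\le N_1/400$. Take the string which starts in the first row of the shorter
chain and has the first link $(2,N_1-2)$. Let $Z$ have the entries $z_0=4$ and
$z_1=-3$ on this string, and no other nonzero entries. Then
\begin{equation}
q(Z)\le\big(16+9\sqrt3+\tfrac{25}{20}\big)\sqrt{N_1}-24\sqrt{2(N_1-2)}
\le-\sqrt{N_1}
\end{equation}
for large $N_1$. The curve (\ref{curve}) with $B=0$ changes $C_0$ only on the span
of six weight vectors. The compression of $A$ to this span has norm at most
$2\sqrt{N_1}$, so the remainder in (\ref{second}) is bounded by an absolute
constant times $|t|^3\sqrt{N_1}$. A small fixed $t$ shows that for this pair of
chains $r-\ell\ge\delta\sqrt{N_1}$, with an absolute constant $\delta>0$.

Let $n$ be odd. By (\ref{mult}) and Stirling's formula, for even $x=O(\sqrt n)$
the number of chains of $A_n$ longer than $x$ is
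\begin{equation}
2\binom n{(n-1-x)/2}=(1+o(1))\,2^{n+1}\sqrt{\frac2{\pi n}}\;e^{-x^2/(2n)}.
\end{equation}
So the numbers of chains longer than $\sqrt n$ and of chains shorter than
$\sqrt n/400$ are both at least a constant times $2^n/\sqrt n$. We form that many
disjoint pairs and use (\ref{super}). The total gain is at least a constant times
$2^nn^{-1/4}$. For even $n$ the same follows from
$r_n-\ell_n\ge2(r_{n-1}-\ell_{n-1})$. Summing up:

\begin{theo}
There are constants $c_1,c_2>0$ such that for all sufficiently large $n$
\begin{equation}
c_1\,2^nn^{-1/4}\le r_n-\ell_n\le c_2\,2^nn^{-1/4}.
\end{equation}
\end{theo}

\section{Summary and outlook}

For half-integer total spin, optimality of the transfer of Li and Woerdeman is
equivalent to positivity of explicit tridiagonal forms. This gave the exact
optimal amplitude for every odd number of spins up to $111$, and showed that the
range cannot be extended. The first improvement comes from mixing the extreme
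weight vectors of the spin $113/2$ with a spin $1/2$, so it could not appear in
computations with few spins.

We have not determined $r_n$ for even $n$ between $4$ and $76$. There the
amplitude of the additional spin is not controlled by (\ref{identity}), and our
argument does not pass from local to global optimality. Beyond the thresholds it
would be interesting to know whether $(r_n-\ell_n)\,n^{1/4}/2^n$ has a limit.

\section{Appendix}

\subsection{Proof of Fact~\ref{fact:corners}}

For real $k,l>1$ define $u$ and $v$ by the square roots in (\ref{uv}), and put
$S=(u+v)/2$ and $d=(v-u)/2$. Then $S^2+d^2=kl-1$ and $2Sd=l-k$, and (\ref{carry})
reads
\begin{equation}\label{Sd}
(a-b)S+(a+b)d-ab>1+2d^2.
\end{equation}
Differentiation shows that $d$ increases with $l$ and decreases with $k$. We have
$S>kd$, since $(k+1)u>(k-1)v$. Eliminating $l$ we therefore get
\begin{equation}\label{Sk}
S=kd+\sqrt{(k^2-1)(1+d^2)}.
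\end{equation}

1. Fix $k$, and write $d=(\xi-\xi^{-1})/2$ with $\xi>0$ and
$\gamma=k-\sqrt{k^2-1}$. Then $S=(\xi/\gamma-\gamma/\xi)/2$, and (\ref{Sd})
becomes
\begin{equation}\label{xi}
\xi+\frac{2ab}\xi+\frac\lambda{\xi^2}+\frac1{\xi^3}<\frac{a-b}\gamma+a+b,\qquad
\lambda=a+b+\gamma(a-b).
\end{equation}
The case of fixed $l$ is obtained by replacing $(a,b)$ by $(-b,-a)$. If $ab\le0$,
multiply the difference of the two sides by $\xi^3$. The resulting quartic is
positive at $0$ and at infinity, and its coefficients change sign at most twice.
By Descartes' rule it is negative on an interval, possibly empty. If $0<a\le3b$,
then $3(a+b)^2\le16ab$, and in both cases $\lambda\ge-(a+b)$. The second
derivative of the left hand side of (\ref{xi}) is
$\xi^{-5}(4ab\xi^2+6\lambda\xi+12)\ge0$, so the solutions again form an interval.

2. Let $(k,l)$ be as in the statement, and suppose first that
$d(k,l)\ge d(k_0,l_0)$. Since also $d(k,l)\le d(k_0,112-k_0)$, there is a real
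$l'\in[l_0,112-k_0]$ with $d(k_0,l')=d(k,l)$. By the first part (\ref{Sd}) holds
at $(k_0,l')$. At fixed $d$ the right hand side of (\ref{Sk}) increases with $k$,
and $a>b$, so (\ref{Sd}) holds at $(k,l)$. If $d(k,l)<d(k_0,l_0)$ we exchange the
roles of $k$ and $l$. \hfill$\square$

\subsection{Proof of Fact~\ref{fact:bulk}}

Put $M=L+1$, $x=t+\frac12$ and $y=M-x$, and let $a=F_M(t)$, $b=F_M(t+1)$. Since
$F_M(M-x)=-F_M(x)$, reversing the link allows us to assume $x\le y$. The numbers
$k$ and $l$ are even, so $6\le k,l\le106$. We set
\begin{equation}
U=\frac c{\sqrt x},\qquad V=\frac c{\sqrt y},\qquad m=U-V,\qquad
\rho=\frac VU,\qquad \mu=\frac{a+b}2.
\end{equation}
From $5.5\le x\le y\le106.5$ and $c^2\ge M$ we have
\begin{equation}\label{range}
0.22\le\rho\le1,\qquad U^{-2}+V^{-2}\le1.
\end{equation}
For $\zeta\ge5.5$ the mean of $(\zeta\pm\frac12)^{-3/2}$ lies between
$\zeta^{-3/2}$ and $1.016\,\zeta^{-3/2}$. Integrating from $x$ to $y$ gives the
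first of the following bounds, and convexity of $\zeta^{-3/2}$ gives the second:
\begin{equation}\label{ab}
m\le\mu\le1.016\,m,\qquad a-b\ge\frac{U^3+V^3}{2c^2}.
\end{equation}

\subsubsection*{Reduction to three points}

Write $k=\coth\varphi$, $l=\coth\psi$, $p_0^2=\sinh\varphi$, $q_0^2=\sinh\psi$ and
$\eta=(\varphi-\psi)/2$. Then $v=e^\eta/(p_0q_0)$ and $u=e^{-\eta}/(p_0q_0)$, and
(\ref{carry}) is equivalent to
\begin{equation}
(a-b)\cosh\eta+2\mu\sinh\eta>ab\,p_0q_0+\frac{\cosh\varphi\cosh\psi-1}{p_0q_0}.
\end{equation}
Here $ab<\mu^2$ and $\cosh\varphi\cosh\psi-1\le(p_0^4+q_0^4)/2$. Moreover
$2\mu\sinh\eta=\nu(p_0^2-q_0^2)$ with $\nu=\mu/\cosh\frac{\varphi+\psi}2$, and
$k,l\ge6$ implies $0.986\,\mu\le\nu\le\mu$. It is thus enough to show
$a-b\ge f(p_0,q_0)$, where $\mu$ and $\nu$ are now kept fixed and
\begin{equation}
f(p,q)=\frac{p^4+q^4}{2pq}-\nu(p^2-q^2)+\mu^2pq.
\end{equation}
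Since $k\ge\max\{t,6\}$, we have $1/106\le p_0^2=(k^2-1)^{-1/2}\le1.1/x$, and
similarly for $q_0$ and $y$. Hence $(p,q)=c\,(p_0,q_0)/\sqrt{1.1}$ lies in the
rectangle $[\varepsilon,U]\times[\varepsilon,V]$ with $\varepsilon=0.648$. The
function $f$ is homogeneous of degree two, so by (\ref{ab}) it suffices to prove
on this rectangle
\begin{equation}\label{goal}
f(p,q)\le\tfrac5{11}\,(U^3+V^3).
\end{equation}
By homogeneity we may assume $p=U$ or $q=V$. On the first of these sides, with
$\xi=U/q$,
\begin{equation}
f=U^2\left(\frac\xi2-\nu+\frac{\mu^2}\xi+\frac\nu{\xi^2}+\frac1{2\xi^3}\right).
\end{equation}
On the second side the same formula holds with $V$, $\xi=V/p$ and $-\nu$. Both
expressions are convex in $\xi$, because $2\mu^2\xi^2\pm6\nu\xi+6>0$. It remains
to check (\ref{goal}) at three corners. We use $\mu^2\le1.033\,m^2$ throughout.

\subsubsection*{The point $(\varepsilon,V)$}

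By (\ref{range}) $V\ge1$, so
\begin{equation}
f(\varepsilon,V)\le0.908\,V^3+1.02\,V^2m+0.67\,Vm^2.
\end{equation}
This gives (\ref{goal}) term by term, as $U^3+V^3=2V^3+3V^2m+3Vm^2+m^3$.

\subsubsection*{The point $(U,\varepsilon)$}

We have $m=(1-\rho)U$, and (\ref{range}) gives
$U^{-2}\le\rho^2/(1+\rho^2)\le\rho/2$. Therefore
\begin{equation}
\frac{f(U,\varepsilon)}{U^3}\le\frac1{2\varepsilon}+\frac{\varepsilon^3\rho^2}8
-0.986(1-\rho)\Big(1-\frac{\varepsilon^2\rho}2\Big)
+1.033\,\varepsilon(1-\rho)^2.
\end{equation}
Subtracting the right hand side from $\frac5{11}(1+\rho^3)$ leaves at least
\begin{equation}
-0.001+\rho\,(0.145-0.497\rho+0.454\rho^2)\ge-0.001+0.22\cdot0.008>0.
\end{equation}

\subsubsection*{The point $(U,V)$}

Put $H=2UV/(U+V)$ and $\tau=\rho+\rho^{-1}$. Then $m^2=H^2(\tau^2-4)/4$ and
\begin{align}
\frac{f(U,V)}{UV}&\le1+\frac{\tau^2-4}4\,(2-1.972H+1.033H^2),\\
\frac{U^3+V^3}{UV}&=\frac H2(\tau+2)(\tau-1).
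\end{align}
As $1\le(\tau+2)/4$, the inequality (\ref{goal}) follows from
\begin{equation}\label{last}
(\tau-2)(2-2.881H+1.033H^2)\le0.909H-1.
\end{equation}
By (\ref{range}) $H\ge\sqrt2$, so the right hand side exceeds $0.28$. The left
hand side is at most $1.033\,(\tau-2)(H-1.39)^2$.

If $c=\sqrt M$, then $H=2\sqrt{1+\rho^2}/(1+\rho)\le1.68$ and $\tau-2\le2.77$, so
this bound is below $0.25$. If $c=7$, then $H\le U\le3$ and
\begin{equation}
\tau-2=\frac{4(U-H)^2}{H(2U-H)}\le\frac{4(3-H)^2}{H(6-H)}\le0.62\,(3-H)^2.
\end{equation}
Since $(3-H)(H-1.39)\le0.805^2$, the bound is below $0.27$. This proves
(\ref{last}) and with it Fact~\ref{fact:bulk}. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{sorensen89}
O.~W. S{\o}rensen, Polarization transfer experiments in high-resolution NMR
spectroscopy, \textit{Prog. NMR Spectrosc.} \textbf{21} (1989), 503--569.

\bibitem{glaser98}
S.~J. Glaser, T.~Schulte-Herbr\"uggen, M.~Sieveking, O.~Schedletzky, N.~C.
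Nielsen, O.~W. S{\o}rensen and C.~Griesinger, Unitary control in quantum
ensembles: maximizing signal intensity in coherent spectroscopy, \textit{Science}
\textbf{280} (1998), 421--424.

\bibitem{helmke02}
U.~Helmke, K.~H\"uper, J.~B. Moore and T.~Schulte-Herbr\"uggen, Gradient flows
computing the $C$-numerical range with applications in NMR spectroscopy,
\textit{J. Global Optim.} \textbf{23} (2002), 283--308.

\bibitem{li05}
C.-K. Li and H.~J. Woerdeman, A lower bound on the $C$-numerical radius of
nilpotent matrices appearing in coherent spectroscopy, \textit{SIAM J. Matrix
Anal. Appl.} \textbf{27} (2005), 793--800.

\bibitem{tibken06}
B.~Tibken, Y.~Fan, S.~J. Glaser and T.~Schulte-Herbr\"uggen, Semidefinite
programming relaxations applied to determining upper bounds of $C$-numerical
ranges, in \textit{Proc. IEEE International Conference on Control Applications},
Munich, 2006.

\bibitem{schulte08}
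T.~Schulte-Herbr\"uggen, G.~Dirr, U.~Helmke and S.~J. Glaser, The significance of
the $C$-numerical range and the local $C$-numerical range in quantum control and
quantum information, \textit{Linear Multilinear Algebra} \textbf{56} (2008),
3--26.

\bibitem{guillemin84}
V.~Guillemin and S.~Sternberg, \textit{Symplectic Techniques in Physics},
Cambridge University Press, 1984.

\bibitem{wall44}
H.~S. Wall and M.~Wetzel, Quadratic forms and convergence regions for continued
fractions, \textit{Duke Math. J.} \textbf{11} (1944), 89--102.

\end{thebibliography}

\end{document}
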